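\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theorembodyfont{\upshape}
\newtheorem{defn}[thm]{Definition}

\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
            {\nolinebreak $\Box$ \end{trivlist}}

\renewcommand{\tilde}{\widetilde}
\renewcommand{\O}{\mathcal O}
\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{{\mathbb G}_m}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\id}{id}

\title{Conormal Cycles and the Behrend Function\\
at an Isolated Fixed Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Behrend and Fantechi showed that the Behrend function of a scheme with a
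$\Gm$-equivariant symmetric obstruction theory takes the value $(-1)^n$ at
an isolated fixed point of embedding dimension $n$.

We give a short algebraic proof, starting from the definition of the
Behrend function and using only standard facts on Chern and Segre classes.
The theorem is read off from one equivariant rational equivalence, between
a normal cone and the zero section of a cotangent bundle.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsubsection*{The Behrend function at a fixed point}

Every scheme $X$ of finite type over $\cc$ carries a constructible function
$\nu_X$, introduced by Behrend \cite{Beh} in order to write
Donaldson-Thomas invariants as weighted Euler characteristics. Suppose that
$X$ is affine, that $\Gm$ acts on it, and that it has an equivariant
symmetric obstruction theory. The main theorem of Behrend and Fantechi,
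Theorem~3.4 of \cite{BF}, states that
\begin{equation}\label{main}
\nu_X(P)=(-1)^{\dim T_X|_P}
\end{equation}
at every isolated fixed point $P$. Their computation of the
Donaldson-Thomas invariants of Hilbert schemes of points rests on this
formula. The purpose of this paper is to give a simpler proof of
(\ref{main}), under the same hypotheses.

\subsubsection*{Earlier proofs}

Near $P$, one can write $X$ as the zero locus of an invariant almost closed
1-form $\omega$ on a smooth variety $M$ of dimension $n=\dim T_X|_P$. If
$\omega$ is exact, (\ref{main}) follows from the Milnor fibre formula for
$\nu_X$, as explained in the introduction of \cite{BF}. But zero loci of
almost closed forms need not be critical loci \cite{PT}.

The general proof in \cite{BF} has three further stages. The first is
Behrend's theorem that the normal cone of $X$ is Lagrangian in $\Omega_M$.
The second converts $\nu_X(P)$ into a linking number in a small sphere
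(Proposition~4.22 of \cite{Beh}). The third computes this linking number,
using the cohomology of the orbifold quotient of the sphere by the circle.

Li and Qin \cite{LQ} replace the third stage by localization of equivariant
Thom classes, which also lets them treat non-isolated fixed points. They
still rely on the first two stages. Jiang \cite{Jiang} recovers
(\ref{main}) by way of microlocal index theory and cosection localized
virtual cycles.

\subsubsection*{Conormal cycles}

We prove the first stage by a short calculation, and dispense with the
other two. The point is that the vector field generating the action lifts
to the Nash tangent bundle of every invariant subvariety $Z\subset M$, and
the zero {\em scheme} of the lift is exactly the fibre over $P$. Thus the
integral which defines the Euler obstruction $\Eu_Z(P)$ is, as it stands, a
localized top Chern class. For the conormal variety $N_Z$ this gives an
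equality of equivariant cycle classes on $\Omega_M$,
$$[N_Z]=(-1)^{\dim Z}\Eu_Z(P)\,[N_P]\,,$$
where $N_P$ is the cotangent fibre at $P$. Hence the normal cone has class
$\nu_X(P)[N_P]$, and the zero section has class $(-1)^n[N_P]$. The graphs
of the multiples of $\omega$ deform one into the other, and (\ref{main})
follows.

No topology enters, and we need neither virtual classes nor a localization
theorem. From \cite{Beh} and \cite{BF} we assume only the definitions.

\subsubsection*{An example}

Let $M=\A^2$, with coordinates $x,y$ of degrees $1,-1$, and let
$\omega=d(x^2y^2)$. The normal cone has the cycle
$[N_{L}]+[N_{L'}]+3[N_P]$, where $L$ and $L'$ are the axes. The equivariant
class of a coordinate plane in $\Omega_M=\A^4$ is given by the product of
the degrees of its two equations. So $N_L$ and $N_{L'}$ have class
$-[N_P]$, and the zero section has class $[N_P]$. The rational equivalence
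reads $-1-1+3=1$, and the left hand side is the definition of $\nu_X(P)$.

\subsubsection*{Sources}

Proposition~\ref{local} is Proposition~2.6 of \cite{BF}, and our proof
condenses the one given there. Lemma~\ref{conormal} is Theorem~4.9 of
\cite{Beh}, a statement suggested by R.~Thomas. We prove it on the
deformation to the normal cone, which Kashiwara and Schapira
\cite[\S7]{KS} use for a similar purpose. Realizing that deformation by
graphs is MacPherson's construction, see \cite[Remark~5.1.1]{fulton}.

Lifting vector fields to the Nash bundle goes back to Brasselet and
Schwartz \cite{BS}, and the generating vector field appears, as a
cosection, in \cite{Jiang}. The cohomological version of
Formula~(\ref{mather}) below can also be deduced from Weber's theorem on
equivariant Chern-Schwartz-MacPherson classes \cite[Theorem~20]{Weber}. The
passage from the Nash bundle to the conormal variety is standard, see
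\cite[\S4.1]{Beh}. What we add is the direct proof of
Proposition~\ref{key} and the deduction of (\ref{main}) from it.

\subsubsection*{Conventions}

Schemes are of finite type over $\cc$, and varieties are integral. We write
$G=\Gm$. As in \cite{BF}, a fixed point $P$ of a $G$-scheme $X$ is
{\em isolated} if all weights of $G$ on the Zariski tangent space $T_X|_P$
are non-zero.

For a smooth variety $M$, let $\pi:\Omega_M\to M$ be the cotangent bundle.
Let $Z\subset M$ be a closed subvariety of dimension $k$. Its
{\em conormal variety} $N_Z\subset\Omega_M$ is the closure of the conormal
bundle of the smooth locus of $Z$. It has dimension $\dim M$. The
{\em Nash blowup} $\tilde Z$ is the closure, in the Grassmannian of
$k$-planes in $T_M$, of the set of tangent spaces at smooth points of $Z$.
It comes with a proper map $\mu:\tilde Z\to M$ and a tautological subbundle
$\tilde T\subset\mu^\ast T_M$ of rank $k$.

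We recall the definition of $\nu_X$ from \cite[\S\S1.1--1.2]{Beh}. The
local Euler obstruction (due to MacPherson, and in this form to
Gonz\'alez-Sprinberg and Verdier) is
\begin{equation}\label{eu}
\Eu_Z(P)=\int_{\mu^{-1}(P)}c(\tilde T)\cap
s\big(\mu^{-1}(P),\tilde Z\big)\,.
\end{equation}
It equals $1$ at smooth points of $Z$, and $0$ away from $Z$. Let
$X\subset M$ be a closed subscheme with normal cone $C=C_{X/M}$. Write
$[C]=\sum m_i[C_i]$, where the $C_i$ are the irreducible components, and
let $Z_i\subset X$ be the image of $C_i$, a closed subvariety. Then
\begin{equation}\label{nu}
\nu_X(P)=\sum_i(-1)^{\dim Z_i}\,m_i\Eu_{Z_i}(P)\,.
\end{equation}
This number depends neither on the embedding nor on the open neighborhood
of $P$ in $X$ used to compute it.

Two-term complexes sit in degrees $-1$ and $0$, and we use the signs of
\cite{BF}: for a complex of vector bundles
$E=[E_1\stackrel{\alpha}{\to}E_0]$ we have
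$E^\vee[1]=[E_0^\vee\stackrel{\alpha^\vee}{\to}E_1^\vee]$, and a chain map
$(\psi_1,\psi_0)$ has shifted dual $(\psi_0^\vee,\psi_1^\vee)$.

\section{Almost closed 1-forms}

A 1-form $\omega$ on a smooth variety $M$ is a homomorphism $T_M\to\O_M$,
whose image is the ideal $I$ of the zero scheme $Z(\omega)$. The form is
{\em almost closed} if $d\omega\in I\,\Omega^2_M$.

\subsection{Local structure at a fixed point}

Let $X$ be an affine $G$-scheme, and $D(X)^G$ the derived category of graded
modules over its coordinate ring. The truncated cotangent complex
$L_X\in D(X)^G$ is $[I/I^2\stackrel{d}{\to}\Omega_M|_X]$, for any
equivariant closed embedding of $X$, with ideal $I$, into a smooth
$G$-scheme $M$.

\begin{defn}
An {\em equivariant symmetric obstruction theory} on $X$ consists of a
morphism $\phi:E\to L_X$ and an isomorphism $\theta:E\to E^\vee[1]$ in
$D(X)^G$, such that $E$ is perfect of amplitude in $[-1,0]$, the map
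$h^0(\phi)$ is bijective, $h^{-1}(\phi)$ is surjective, and
$\theta^\vee[1]=\theta$.
\end{defn}

\begin{prop}\label{local}
Suppose $X$ has an equivariant symmetric obstruction theory. Let $P$ be a
fixed point and $n=\dim T_X|_P$. Then some invariant open neighborhood of
$P$ is equivariantly isomorphic to $Z(\omega)$, for an invariant almost
closed 1-form $\omega$ on a smooth $G$-variety $M$ of dimension $n$.
\end{prop}
\begin{pf}
Homogeneous generators of the coordinate ring embed $X$ equivariantly into
some $\A^{n+l}$. Choose homogeneous $g_1,\ldots,g_l$ in the ideal of $X$
whose differentials at $P$ are independent, and an $l\times l$ minor
$\delta$ of their Jacobian matrix with $\delta(P)\neq0$. This minor is
homogeneous. The connected component $M$ of
$\{g_1=\ldots=g_l=0,\ \delta\neq0\}$ through $P$ is a smooth affine
$G$-variety of dimension $n$. Replace $X$ by its open subscheme $X\cap M$,
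and let $I$ be its ideal in $M$.

Equivariant vector bundles on $X$ or $M$ are projective as graded modules,
because the degree zero part of a lift of a graded map is again a lift. All
maps below may therefore be chosen to be graded.

By truncation, write $E=[E_1\to E_0]$. Lift the surjection
$\Omega_M|_X\to\Omega_X=h^0(E)$ to $E_0$, and put
$F=E_1\times_{E_0}\Omega_M|_X$. This gives a quasi-isomorphic complex
$$E=[F\stackrel{\alpha}{\longrightarrow}\Omega_M|_X]\,,$$
in which $F$ is a vector bundle, since $E$ is perfect of amplitude in
$[-1,0]$. By projectivity, $\phi$ is given by a chain map
$(\phi_1,\phi_0)$. As $\phi_0$ covers the identity of $\Omega_X$, a
homotopy makes $\phi_0=\id$. Then $\alpha=d\circ\phi_1$, and the conditions
on $h^0(\phi)$ and $h^{-1}(\phi)$ imply that $\phi_1:F\to I/I^2$ is onto.
Moreover, $\alpha$ vanishes at $P$, because $T_X|_P=T_M|_P$.

Next, represent $\theta^{-1}:E^\vee[1]\to E$ by a chain map. Its shifted
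dual also represents $\theta^{-1}$, and hence so does the average of the
two. The average has the form $(\psi,\psi^\vee)$, with $\psi:T_M|_X\to F$.
Being a chain map, it satisfies $\alpha\psi=\psi^\vee\alpha^\vee$, so
$\alpha\psi$ is symmetric. It remains a quasi-isomorphism on the fibres at
$P$, where both differentials vanish, so $\psi$ is bijective at $P$.

Lift $\phi_1\psi:T_M|_X\to I/I^2$ to a graded map $\omega:T_M\to I$. This
is an invariant 1-form. By Nakayama's lemma, the support of the cokernel of
$\omega$ misses $P$. Removing this invariant closed set from $M$, we get
$X=Z(\omega)$. If $\omega=\sum f_i\,dx_i$ in local coordinates, then
$\alpha\psi=d\circ\phi_1\psi$ has the matrix
$(\partial f_i/\partial x_j)$ modulo $I$. Its symmetry means that $\omega$
is almost closed.
\end{pf}

\subsection{The normal cone}\label{graphs}

Let $\omega$ be a 1-form on a smooth variety $M$ of dimension $n$, and let
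$X=Z(\omega)$, with ideal $I$. Consider the $(n+1)$-dimensional variety
$$W=\overline{\{(t^{-1}\omega(x),t)\mid x\in M,\ t\in\cc^\ast\}}
\subset\Omega_M\times\pp^1\,.$$
Its fibre over $t=\infty$ is the zero section $N_M$. Over $t\neq\infty$, it
is the relative spectrum of the subalgebra $\O_M[t,t^{-1}I]$ of
$\O_M[t,t^{-1}]$, whose quotient by $t$ is $\bigoplus_j I^j/I^{j+1}$. So the
fibre over $t=0$ is the normal cone $C=C_{X/M}$, which is thereby embedded
in $\Omega_M$.

\begin{lem}\label{conormal}
If $\omega$ is almost closed, every irreducible component $C'$ of $C$ is
the conormal variety of its image $Z=\pi(C')$.
\end{lem}
\begin{pf}
Let $W'$ be the normalization of $W$, let $q:W'\to M$ be the projection,
and let $D\subset W'$ be a prime divisor mapping onto $C'\times\{0\}$. Near
a general point of $D$, the variety $W'$ is smooth, with coordinates
$y_0,\ldots,y_n$ such that $D=\{y_0=0\}$ and $t=u\,y_0^m$, for a unit $u$
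and some $m\geq1$.

Let $\lambda=\sum b_j\,dy_j$ be the pullback of the tautological 1-form
$\sum p_i\,dx_i$ of $\Omega_M$. If $\omega=\sum f_i\,dx_i$, we have
$f_i=tp_i$ on $W$. So $q^\ast\omega=t\lambda$ and, as $\omega$ is almost
closed, $q^\ast d\omega$ is divisible by $t$. Therefore
$$m\,\frac{dy_0}{y_0}\wedge\lambda
=\frac{q^\ast d\omega}{t}-d\lambda-\frac{du}{u}\wedge\lambda$$
has no pole along $D$. Thus $y_0$ divides $b_1,\ldots,b_n$, which says that
$\lambda$ restricts to zero as a 1-form on $D$.

A general point of $D$ maps to a covector $p\in C'$ at a smooth point $z$
of $Z$. By generic smoothness, the tangent space of $D$ maps onto $T_Z|_z$.
Since $\lambda(v)=p(q_\ast v)$, the covector $p$ annihilates $T_Z|_z$.
Hence $C'\subset N_Z$, and both are varieties of dimension $n$.
\end{pf}

\section{The main theorem}

Throughout this section, $M$ is a smooth $G$-variety of dimension $n$ with
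an isolated fixed point $P$. Let $\xi$ be the vector field generating the
action. It is invariant, because $G$ is commutative. Its linearization at
$P$ has the weights $r_1,\ldots,r_n$ of $T_M|_P$ as eigenvalues, and so is
invertible. Thus $P$ is a reduced isolated point of the zero scheme of
$\xi$. We remove the other zeros from $M$, so that
\begin{equation}\label{zero}
Z(\xi)=P\quad\text{as schemes.}
\end{equation}

\subsection{Preliminaries on equivariant cycles}

We use the equivariant Chow groups of Edidin and Graham \cite{EG} in the
following concrete form. For a $G$-scheme $Y$, put
$$Y_G=\big(Y\times(\A^{n+1}\setminus0)\big)/G\,,\qquad
A^G_k(Y)=A_{k+n}(Y_G)\,.$$
The scheme $Y_G$ is a bundle over $\pp^n$ with fibre $Y$, trivial over each
standard chart $\A^n\subset\pp^n$. Equivariant maps and vector bundles, and
invariant subschemes, sections and functions, induce objects of the same
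kind on $Y_G$. So every equivariant formula below is an ordinary formula on
such a bundle.

We use freely that flat pullback commutes with proper pushforward and with
Chern and Segre classes. Beyond this, we need three facts from
\cite{fulton}:

(i) Let $\sigma$ be a section of a vector bundle $V$ of rank $r$ on a
variety $Y$, with zero scheme $S$. Then $c_r(V)\cap[Y]$ is the pushforward
to $Y$ of $\{c(V)\cap s(S,Y)\}_{\dim Y-r}$. If $\sigma$ is a regular
section, this is $[S]$ (Propositions 6.1(a) and 14.1).

(ii) Pullback to the total space of a vector bundle is an isomorphism of
Chow groups (Theorem~3.3(a)).

(iii) For a regular embedding $\iota:S\to Y$, the map
$\iota^\ast\iota_\ast$ is multiplication by the top Chern class of the
normal bundle (Corollary~6.3).

\begin{lem}\label{order}
The class $[N_P]=\pi^\ast[P]$ has infinite order in $A^G_n(\Omega_M)$.
\end{lem}
\begin{pf}
By (ii), it is enough to treat $[P_G]\in A_n(M_G)$. The normal bundle of
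$P_G=\pp^n$ in $M_G$ is $\bigoplus\O(r_i)$. By (iii), the restriction of
$[P_G]$ to $P_G$ has degree $r_1\cdots r_n\neq0$.
\end{pf}

\subsection{The class of a conormal variety}

\begin{prop}\label{key}
For every invariant closed subvariety $Z\subset M$ of dimension $k$, we
have
$$[N_Z]=(-1)^k\Eu_Z(P)\,[N_P]\quad\text{in $A_n^G(\Omega_M)$.}$$
\end{prop}
\begin{pf}
The action lifts to the Nash blowup $\mu:\tilde Z\to M$ and to $\tilde T$.
We first show that
\begin{equation}\label{mather}
\mu_\ast\big(c_k(\tilde T)\cap[\tilde Z]\big)=\Eu_Z(P)\,[P]
\quad\text{in $A_0^G(M)$.}
\end{equation}
The field $\xi$ is tangent to the smooth locus of $Z$. So the image of
$\mu^\ast\xi$ in the vector bundle $\mu^\ast T_M/\tilde T$ vanishes
generically on the variety $\tilde Z$, and hence everywhere. Thus
$\mu^\ast\xi$ is an invariant section of $\tilde T$. As $\tilde T$ is
locally a direct summand of $\mu^\ast T_M$, the zero scheme of this section
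is $S=\mu^{-1}(P)$, by (\ref{zero}).

By (i), the left hand side of (\ref{mather}) is the pushforward of
$$\gamma=\{c(\tilde T_G)\cap s(S_G,\tilde Z_G)\}_n\in A_n(S_G)\,.$$
This pushforward factors through $A_n(P_G)=\zz\,[P_G]$, so it equals $a[P]$
for the integer $a$ given by the image of $\gamma$ in that group. We may
compute $a$ over a chart $\A^n\subset\pp^n$, where $\gamma$ restricts to
$\{c(\tilde T)\cap s(S,\tilde Z)\}_0\times[\A^n]$. Comparing with
(\ref{eu}), we find $a=\Eu_Z(P)$. This proves (\ref{mather}).

Now consider the vector bundle $\tilde\pi:\mu^\ast\Omega_M\to\tilde Z$, and
let $\tilde N$ be the kernel of $\mu^\ast\Omega_M\to\tilde T^\vee$. This
subbundle is the zero scheme of an invariant regular section of
$\tilde\pi^\ast\tilde T^\vee$, so (i) gives
$$[\tilde N]=(-1)^k\,\tilde\pi^\ast\big(c_k(\tilde T)\cap[\tilde Z]\big)\,.$$
Over the smooth locus of $Z$, the bundle $\tilde N$ is the conormal bundle.
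So the proper map $\mu^\ast\Omega_M\to\Omega_M$ sends $\tilde N$
birationally onto $N_Z$. Pushing forward, we obtain
$$[N_Z]=(-1)^k\,\pi^\ast\mu_\ast\big(c_k(\tilde T)\cap[\tilde Z]\big)\,,$$
and (\ref{mather}) finishes the proof.
\end{pf}

\subsection{The proof of the sign formula}

\begin{thm}\label{theorem}
Let $P$ be an isolated fixed point of an affine $\Gm$-scheme $X$ which
carries an equivariant symmetric obstruction theory. Then
$$\nu_X(P)=(-1)^{\dim T_X|_P}\,.$$
\end{thm}
\begin{pf}
By Proposition~\ref{local}, we may take $X=Z(\omega)\subset M$, with
$\omega$ invariant and almost closed, and $\dim M=n=\dim T_X|_P$. Then
$T_M|_P=T_X|_P$, so $P$ is an isolated fixed point of $M$, and we may shrink
$M$ so that (\ref{zero}) holds.

Let $G$ act trivially on $\pp^1$. Since $\omega$ is invariant, so is the
variety $W\subset\Omega_M\times\pp^1$ of Section~\ref{graphs}, and $t$ is an
invariant rational function on it. Pushing the divisor of $t$ forward to
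$\Omega_M$ gives $[C]=[N_M]$ in $A_n^G(\Omega_M)$.

The components of $C$ and their images $Z_i$ are invariant, because $G$ is
connected. By Lemma~\ref{conormal}, we have $[C]=\sum m_i[N_{Z_i}]$. Apply
Proposition~\ref{key} to each $Z_i$ and to $M$. In view of (\ref{nu}), the
result is
$$\nu_X(P)\,[N_P]=[C]=[N_M]=(-1)^n\,[N_P]\,.$$
By Lemma~\ref{order}, we conclude that $\nu_X(P)=(-1)^n$.
\end{pf}

We end with the global form of the theorem, Corollary~3.5 of \cite{BF},
which is the form applied to Hilbert schemes in Section~4 of that paper.

\begin{cor}
Let $X$ be a $\Gm$-scheme. Suppose that each fixed point is isolated and
lies in an invariant affine open subscheme carrying an equivariant
symmetric obstruction theory. Then every invariant locally closed subset
$Y\subset X$ satisfies
$$\chi(Y,\nu_X)=\sum_{P\in Y^G}(-1)^{\dim T_X|_P}\,.$$
\end{cor}
\begin{pf}
By definition, $\chi(Y,\nu_X)=\sum_{j\in\zz}j\,\chi(Y\cap\{\nu_X=j\})$. The
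function $\nu_X$ is preserved by automorphisms of $X$, so these level sets
are invariant constructible sets. Each therefore has the same Euler
characteristic as its set of fixed points. Now apply
Theorem~\ref{theorem}.
\end{pf}

\begin{thebibliography}{99}

\bibitem{Beh}
K.~Behrend.
Donaldson-Thomas type invariants via microlocal geometry.
{\em Ann. of Math.} 170 (2009), 1307--1338. arXiv:math/0507523.

\bibitem{BF}
K.~Behrend and B.~Fantechi.
Symmetric obstruction theories and Hilbert schemes of points on threefolds.
{\em Algebra Number Theory} 2 (2008), 313--345. arXiv:math/0512556.

\bibitem{BS}
J.-P.~Brasselet and M.-H.~Schwartz.
Sur les classes de Chern d'un ensemble analytique complexe.
{\em Ast\'erisque} 82--83 (1981), 93--147.

\bibitem{EG}
D.~Edidin and W.~Graham.
Equivariant intersection theory.
{\em Invent. Math.} 131 (1998), 595--634.

\bibitem{fulton}
W.~Fulton.
{\em Intersection Theory}. Second edition, Springer, 1998.

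\bibitem{Jiang}
Y.~Jiang.
Note on MacPherson's local Euler obstruction. arXiv:1412.3720.

\bibitem{KS}
M.~Kashiwara and P.~Schapira.
Constructibility and duality for simple holonomic modules on complex
symplectic manifolds. arXiv:math/0512047.

\bibitem{LQ}
W.-P.~Li and Z.~Qin.
Donaldson-Thomas invariants of certain Calabi-Yau 3-folds. arXiv:1002.4080.

\bibitem{PT}
R.~Pandharipande and R.~P.~Thomas.
Almost closed 1-forms. arXiv:1204.3958.

\bibitem{Weber}
A.~Weber.
Equivariant Chern classes and localization theorem. arXiv:1110.5515.

\end{thebibliography}

\end{document}
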